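\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,amsmath,amsthm}
\usepackage[dvipsnames]{xcolor}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=RoyalBlue,citecolor=RubineRed]{hyperref}

\newcommand{\defin}[1]{\emph{\textcolor{ForestGreen}{#1}}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\utw}{utw}
\let\le\leqslant
\let\ge\geqslant
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\setlist[enumerate,1]{label=\textup{(\roman*)}}

\begin{document}

\title{Optimal product structure of minor-closed classes}
\author{Claude}
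\date{Autonomous unpublished manuscript}

\begin{abstract}
For every proper minor-closed class, we determine the least $k$ such that each graph $G$ in the class is isomorphic to a subgraph of the strong product of a graph of treewidth at most $k$ and a complete graph of order $O(\tw(G)+1)$.
For every minor-closed class excluding an apex graph, we do the same for products of a graph of treewidth at most $k$, a path, and a complete graph of bounded order.
For $X$-minor-free graphs, both values are less than twice the treedepth of $X$.
This replaces an exponential bound of Dujmovi\'c, Hickingbotham, Hodor, Joret, La, Micek, Morin, Rambaud, and Wood (2024), and answers a question of theirs.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

The \defin{underlying treewidth} of a class of graphs $\calC$, written $\utw(\calC)$, is the least $k$ for which there is a function $f$ such that every $G\in\calC$ is contained in $H\boxtimes K_{f(\tw(G))}$ for some graph $H$ with $\tw(H)\le k$.
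Here \defin{contained in} means isomorphic to a subgraph of; the other standard notions are recalled in Section~\ref{sec:proof}.

A \defin{word} is a finite sequence $w$ of ones and twos, and its \defin{weight} $\|w\|$ is the sum of its letters.
For a word $w$ and a positive integer $n$, define a graph $\Gamma_{w,n}$ as follows.
The empty word gives the graph with no vertices.
\begin{enumerate}
\item The graph $\Gamma_{1w,n}$ consists of $n$ disjoint copies of $\Gamma_{w,n}$ and one more vertex, the \defin{root}, adjacent to all their vertices.
\item The graph $\Gamma_{2w,n}$ consists of a path with $n$ edges, the \defin{spine}, and, for each edge $uv$ of the spine, $n$ new disjoint copies of $\Gamma_{w,n}$ whose vertices are all adjacent to $u$ and $v$.
\end{enumerate}
For example, the words $1$, $2$, and $11$ give a vertex, a path, and a star.
For nonempty $w$, the graph $\Gamma_{w,n}$ is connected, has a clique of size $\|w\|$, and has treewidth $\|w\|-1$.

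Let $\calC$ be a proper minor-closed class; we always assume that $K_1\in\calC$.
A word $w$ \defin{occurs} in $\calC$ if $\Gamma_{w,n}\in\calC$ for every $n$.
Put
\begin{align*}
\alpha(\calC)&=\max\{\|w\|-1 : w\text{ occurs in }\calC\},\\
\beta(\calC)&=\max\{\|w\|-1 : w\text{ occurs in }\calC\text{ and starts with }1\}.
\end{align*}
We prove that these two numbers are exactly the treewidth needed to describe $\calC$ by products, without and with a path factor.

\begin{theorem}\label{thm:blowup}
For every proper minor-closed class $\calC$,
\[
\utw(\calC)=\alpha(\calC).
\]
Moreover, there is an integer $c$ such that every $G\in\calC$ is contained in $H\boxtimes K_{c(\tw(G)+1)}$ for some graph $H$ with $\tw(H)\le\alpha(\calC)$.
\end{theorem}

\begin{theorem}\label{thm:rows}
For every minor-closed class $\calC$ excluding an apex graph, there is an integer $c$ such that every $G\in\calC$ is contained in $H\boxtimes P\boxtimes K_c$ for some path $P$ and some graph $H$ with
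\[
\tw(H)\le\beta(\calC).
\]
No such $c$ exists if $\beta(\calC)$ is replaced by a smaller integer.
\end{theorem}

The hypothesis of Theorem~\ref{thm:rows} is necessary, since apex graphs of radius $1$ have unbounded treewidth.
The constants $c$ given by our proofs are very large.
For a single excluded minor $X$, we obtain bounds in terms of its treedepth $\td(X)$.

\begin{corollary}\label{cor:td}
Let $X$ be a graph with $\td(X)=h\ge2$, and let $\calC$ be the class of $X$-minor-free graphs.
Then $\beta(\calC)\le\utw(\calC)\le 2h-2$, and $\utw(\calC)\le 2h-3$ if $X$ is connected.
Both bounds on $\utw(\calC)$ are attained for every $h$.
\end{corollary}

In particular, if $X$ is planar, then the Grid-Minor Theorem~\cite{GM5} bounds the treewidth of $X$-minor-free graphs, so each of them is contained in $H\boxtimes K_c$ with $\tw(H)\le2h-2$ and $c$ depending only on $X$.

How simple the factor $H$ can be is a basic question of graph product structure theory.
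Dujmovi\'c, Joret, Micek, Morin, Ueckerdt, and Wood~\cite{DJMMUW20} showed that every planar graph is contained in $H\boxtimes P\boxtimes K_3$ with $\tw(H)\le3$, and that no larger constant clique allows treewidth $2$.
Treewidth $3$ also suffices, with a larger clique, on every fixed surface~\cite{DHHW22} and for bounded-degree graphs in a proper minor-closed class~\cite{DHMW26}.
Underlying treewidth was introduced by Campbell et al.~\cite{Campbell24}.
They showed that it equals $3$ for every surface, $t-2$ for $K_t$-minor-free graphs, and $s$ for $K_{s,t}$-minor-free graphs with $t\ge\max\{s,3\}$.
Illingworth, Scott, and Wood~\cite{ISW24} obtained cliques of order linear in $\tw(G)$ in these cases.
The case where $H$ is a tree goes back to Ding and Oporowski~\cite{DO96}.

For a general excluded minor $X$, Dujmovi\'c et al.~\cite{Grid24} proved that the underlying treewidth is at least $\td(X)-2$ and at most exponential in $\td(X)$.
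They gave a similar upper bound for $H\boxtimes P\boxtimes K_c$ when $X$ is an apex graph, and they asked whether the underlying treewidth is polynomial in $\td(X)$.
See Claus, Joret, and Rambaud~\cite{CJR26} for excluded trees and apex-trees.
Corollary~\ref{cor:td} answers the question with the best possible bound.

Our starting point was a theorem of Hodor and Micek~\cite{HM26}: if a complete binary tree is contained in $H\boxtimes P$, then the pathwidth of $H$ is at least a constant fraction of that of the tree.
So the path factor is of limited help there.
Theorems~\ref{thm:blowup} and~\ref{thm:rows} measure its help exactly, for treewidth and for every minor-closed class.
If $2w$ occurs in $\calC$, then so does $1w$, and hence
\[
\alpha(\calC)-1\le\beta(\calC)\le\alpha(\calC).
\]
Thus the path saves at most one.
For linear forests, $\alpha=1$ and $\beta=0$.
For planar graphs, $\alpha=\beta=3$, because $\Gamma_{112,n}$ is planar and $K_5$ is not.

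The graphs $\Gamma_{w,n}$ are variants of graphs that Norin, Scott, Seymour, and Wood~\cite{NSSW19} proposed as the obstructions to clustered coloring.
The \defin{clustered chromatic number} of a class is the least $k$ such that its graphs have $k$-colorings with monochromatic components of bounded size.
It was determined for minor-closed classes of bounded treedepth in~\cite{NSW23}.
Theorem~\ref{thm:blowup} determines it for bounded treewidth.

\begin{corollary}\label{cor:clustered}
Every minor-closed class $\calC$ excluding a planar graph has clustered chromatic number $\alpha(\calC)+1$.
\end{corollary}

Several of our tools are borrowed.
Parts covered by few bags of a given tree decomposition come from~\cite{ISW24}, and Lemma~\ref{lem:natural} is essentially in~\cite{Grid24}, building on~\cite{FN06}.
Rich models and Ramsey statements like Lemma~\ref{lem:ramsey} are used by Hodor, La, Micek, and Rambaud~\cite{HLMR26}.
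The main new ingredient is Lemma~\ref{lem:dominated}, which turns many disjoint dominated obstructions into one obstruction of larger weight.
Theorem~\ref{thm:rows} also needs a new hitting statement, Lemma~\ref{lem:stars}.

\section{Proof}\label{sec:proof}

Graphs are finite and simple, and connected graphs have at least one vertex.
The \defin{strong product} $A\boxtimes B$ has vertex set $V(A)\times V(B)$, and two distinct pairs are adjacent when they are equal or adjacent in each coordinate.
A graph is \defin{apex} if deleting at most one vertex makes it planar.
The \defin{closure} of a rooted forest is obtained by joining every vertex to all its proper ancestors.
The \defin{treedepth} $\td(X)$ is the least $h$ such that $X$ is contained in the closure of a rooted forest with $h$ levels.

A \defin{tree decomposition} of a graph $G$ consists of a tree $T$ and \defin{bags} $W_x\subseteq V(G)$ for $x\in V(T)$ such that both ends of each edge lie in a common bag, and the nodes whose bags contain any given vertex form a nonempty subtree.
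The \defin{treewidth} $\tw(G)$ is the least $k$ such that $G$ has a tree decomposition with bags of size at most $k+1$.
For a connected subgraph $F$ of $G$, the nodes whose bags meet $F$ form a subtree $T_F$.
We use the \defin{Helly property}: if a family of subtrees of a tree has no $L$ pairwise disjoint members, then fewer than $L$ nodes meet all its members.
Consequently, if a family of connected subgraphs of $G$ has no $L$ pairwise disjoint members, then the union of fewer than $L$ bags meets all its members.

Two disjoint vertex sets or subgraphs are \defin{adjacent} if an edge joins them.
For a partition $\calP$ of $V(G)$, the \defin{quotient} $G/\calP$ is the graph on $\calP$ with this adjacency.
If every part has size at most $c$, then $G$ is contained in $(G/\calP)\boxtimes K_c$.
If $G$ is connected and $r\in V(G)$, then an \defin{$r$-layer} is the set of all vertices at a given distance from $r$.
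If every part has at most $c$ vertices in each $r$-layer, then $G$ is contained in $(G/\calP)\boxtimes P\boxtimes K_c$ for a path $P$.

A \defin{model} $M$ of a graph $X$ in $G$ is a family of disjoint \defin{branch sets} $B_x\subseteq V(G)$ for $x\in V(X)$, each inducing a connected subgraph, such that $B_x$ and $B_y$ are adjacent whenever $xy\in E(X)$.
We also regard $M$ as the subgraph induced by the union of its branch sets.
For a family $\calF$ of connected subgraphs of $G$, the model is \defin{$\calF$-rich} if every branch set contains a member of $\calF$.
Note that $\Gamma_{w,n}$ is contained in $\Gamma_{w,N}$ whenever $n\le N$.

All our lower bounds come from the next lemma; the argument is as in~\cite{NSSW19}.

\begin{lemma}\label{lem:lower}
Let $n\ge 2c$, and partition $V(\Gamma_{w,n})$ into parts of size at most $c$.
Then some clique of size $\|w\|$ has its vertices in pairwise distinct parts.
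\end{lemma}

\begin{proof}
We use induction on the length of $w$, the empty word being trivial.
If $w=1w'$, let $K$ consist of the root.
If $w=2w'$, let $K$ consist of two consecutive spine vertices in distinct parts; they exist since the spine has more than $c$ vertices.
There are $n$ disjoint copies of $\Gamma_{w',n}$ whose vertices are adjacent to every vertex of $K$.
The parts meeting $K$ contain fewer than $2c$ other vertices, so they miss one of these copies.
Apply induction to this copy and add $K$ to the resulting clique.
\end{proof}

For the upper bounds, we begin with a Ramsey property.

\begin{lemma}\label{lem:ramsey}
For all positive integers $j,n,q$, there is an integer $\rho(j,n,q)\ge n$ with the following property.
Let $1\le\|w\|\le j$ and $N\ge\rho(j,n,q)$, and color the branch sets of a model of $\Gamma_{w,N}$ with $q$ colors.
Then there are a color $\gamma$ and a model of $\Gamma_{w,n}$ in which every branch set is a union of original branch sets, at least one of them of color $\gamma$.
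\end{lemma}

\begin{proof}
It suffices to consider a vertex coloring of $\Gamma_{w,N}$ itself.
We show by induction on the length of $w$ that $N\ge q(n+2)$ suffices.
The case $w=1$ is trivial.
If $w=2$, choose $n+1$ vertices of one color and split the path into $n+1$ subpaths, each containing one of them.

Now let $w=1w'$ or $w=2w'$ with $w'$ nonempty.
Each copy of $\Gamma_{w',N}$ in the definition of $\Gamma_{w,N}$ contains a suitable model of $\Gamma_{w',n}$; give the copy the corresponding color.
If $w=1w'$, take $n+1$ copies of one color.
Merge one of them with the root and use the models in the other $n$.
If $w=2w'$, give each spine edge a color shared by $n+2$ of its copies, and select $n$ edges of one color $\gamma$.
Deleting them splits the spine into $n+1$ subpaths.
For each selected edge, add one of its copies of color $\gamma$ to each of the two subpaths containing its ends, and use the models in $n$ further copies of color $\gamma$.
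\end{proof}

A model $M$ is \defin{dominated} in $G$ if some connected subgraph of $G-V(M)$ is adjacent to every branch set of $M$.
Pairwise disjoint connected subgraphs of $G$ \defin{form a star} if some connected subgraph of $G$, called a \defin{center}, is disjoint from and adjacent to each of them.
In the next lemma, the subgraph dominating one model may intersect the other models.

\begin{lemma}\label{lem:dominated}
For all positive integers $j$ and $n$, there are positive integers $L$ and $N$ with the following property.
Let $G$ be a connected graph, let $\calF$ be a family of connected subgraphs of $G$, and let $\|w\|=j$.
Suppose that $M_1,\dots,M_L$ are pairwise disjoint $\calF$-rich models of $\Gamma_{w,N}$, each dominated in $G$.
Then
\begin{enumerate}
\item $G$ has an $\calF$-rich model of $\Gamma_{w^+,n}$ for some word $w^+$ of weight $j+1$, and
\item if $M_1,\dots,M_L$ form a star, then $G$ has an $\calF$-rich model of $\Gamma_{1w,n}$.
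\end{enumerate}
\end{lemma}

\begin{proof}
Put
\[
m=n^{n+1},\qquad L=3m,\qquad n'=n+2m+2,\qquad N=\max\{(n+1)^2,\rho(j,n',L)\}.
\]
A tree with at least $m$ edges has a vertex of degree at least $n$ or a path with $n$ edges.
If its radius is at most $2$, then it has a vertex of degree at least $n$.

Suppose that $w$ starts with $2$.
Then $\Gamma_{w,N}$ contains $n+1$ disjoint copies of $\Gamma_{w,n}$.
Take the corresponding submodels of $M_1$ and merge one of them with the subgraph dominating $M_1$.
This gives an $\calF$-rich model of $\Gamma_{1w,n}$, proving both statements.

Suppose that $w=1$.
Extend $M_1,\dots,M_L$ to a partition of $V(G)$ into $L$ connected sets.
A spanning tree of the quotient contains $\Gamma_{11,n}$ or $\Gamma_{2,n}$, which proves (i).
For (ii), merge the center with $M_1$ and use $M_2,\dots,M_{n+1}$ as the leaves.

It remains to consider $w=1w'$ with $w'$ nonempty.
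We first arrange that the dominating subgraphs avoid the models.
For each $i$, let $Z_i$ be a component of $G-V(M_i)$ adjacent to every branch set of $M_i$.
If $Z_i$ meets no other model, let $M_i'$ be a submodel of $M_i$ that is a model of $\Gamma_{w,n'}$, put $Z_i'=Z_i$, and leave $\phi(i)$ undefined.
Otherwise, for each branch set $B$ of $M_i$, take a shortest path in $Z_i$ from a neighbor of $B$ to the union of the other models.
Color $B$ and its path with the index of the model in which the path ends.
Lemma~\ref{lem:ramsey} gives a color $\phi(i)\ne i$ and an $\calF$-rich model $M_i'$ of $\Gamma_{w,n'}$ inside $M_i$.
Let $Z_i'$ be the union of $M_{\phi(i)}$ and the paths of color $\phi(i)$.
Then $Z_i'$ is connected, is adjacent to every branch set of $M_i'$, and meets none of $M_1,\dots,M_L$ except $M_{\phi(i)}$.

The graph on $\{1,\dots,L\}$ with edges $i\phi(i)$ has at most one cycle in each component, so it is $3$-colorable.
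Let $I$ be an independent set of size $m$ in this graph, and let $U=\bigcup_{i\in I}V(M_i')$.
For each $i\in I$, the subgraph $Z_i'$ avoids $U$.
Hence some component $Y_i$ of $G-U$ is adjacent to every branch set of $M_i'$.

Contract each component of $G-U$ to a vertex, which keeps its name, and contract each $M_i'$ with $i\in I$ to a vertex $v_i$.
The resulting graph is connected.
Call its $m$ edges $v_iY_i$ \defin{marked}.
They form disjoint stars centered at the vertices $Y_i$, so they extend to a spanning tree.
For (i), let $Q$ be a minimal subtree containing all marked edges.
It has at most $2m$ leaves, and so its maximum degree is at most $2m$.

For (ii), we choose $Q$ differently.
The center lies in a component $Y^*$ of $G-U$.
As each $M_i$ is connected, $Y^*$ is adjacent to every $v_i$.
Let $Q$ consist of the marked edges and, for each marked star not centered at $Y^*$, one edge from $Y^*$ to a vertex $v_i$ of this star.
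Again, $Q$ is a tree of maximum degree at most $2m$.
In both cases, let $Q'$ be obtained from $Q$ by contracting the unmarked edges.
Then $Q'$ is a tree with $m$ edges, and in case (ii) its radius is at most $2$.

We now lift $Q'$ to $G$.
Each $M_i'$ consists of the branch set $A_i$ of the root and $n'$ models of $\Gamma_{w',n'}$, which we call \defin{petals}.
For each unmarked edge of $Q$, fix a corresponding edge of $G$.
Add to $A_i$ every petal of $M_i'$ containing an end of a fixed edge.
Then $A_i$ is still connected, and at least $n'-2m=n+2$ petals of $M_i'$ remain.
Each vertex of $Q'$ is a set of vertices of $Q$; assign to it the union of the corresponding sets $A_i$ and components of $G-U$.
These unions are disjoint, and the fixed edges make each of them connected.
Since $A_i$ is adjacent to $Y_i$, they form a model of $Q'$.
Moreover, every branch set of every remaining petal of $M_i'$ is adjacent to the branch sets of both ends of the edge $v_iY_i$.

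For each $i\in I$, add one remaining petal of $M_i'$ to each of these two branch sets.
The model of $Q'$ is now $\calF$-rich, and each edge of $Q'$ still has $n$ petals of its own.
A vertex of degree at least $n$ in $Q'$ gives an $\calF$-rich model of $\Gamma_{11w',n}=\Gamma_{1w,n}$.
A path with $n$ edges in $Q'$ gives an $\calF$-rich model of $\Gamma_{2w',n}$.
Both words have weight $j+1$, and in case (ii) the first outcome is available.
\end{proof}

The next lemma lets us choose a new part so that, seen from any remaining component, the rest of the graph has at most two pieces.

\begin{lemma}\label{lem:natural}
Let $\calD$ be a tree decomposition of a connected graph $G$.
Then $G$ has a tree decomposition $\calD'$, each bag of which is a subset of a bag of $\calD$, with the following property.
For every positive integer $a$, every union of at most $a$ bags of $\calD'$ lies in a nonempty set $S$ such that
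\begin{enumerate}
\item $S$ is a union of at most $2a$ bags of $\calD'$, and
\item $G-V(D)$ has at most two components for every component $D$ of $G-S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Among the tree decompositions whose bags are subsets of bags of $\calD$, choose $\calD'=(T,(W_x))$ with the fewest pairs of vertices sharing a bag, and then with the fewest nodes.
No bag is a subset of a neighboring bag, since otherwise we could contract an edge of $T$.
In particular, all bags are nonempty.

For $xy\in E(T)$, let $T_{xy}$ be the component of $T-xy$ containing $x$, and let $G_{xy}$ be the subgraph induced by the union of its bags.
We claim that $G_{xy}$ is connected.
Suppose not.
Since $G$ is connected, every component of $G_{xy}$ meets $W_x\cap W_y$.
Replace $T_{xy}$ by one copy for each component of $G_{xy}$, restrict the bags of the copy to this component, and join its copy of $x$ to $y$.
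The result is a tree decomposition in which no new pair shares a bag.
Take $u\in W_x\setminus W_y$, and take $v\in W_x$ in a different component of $G_{xy}$.
Then $u$ and $v$ no longer share a bag, a contradiction.

Now consider a set of at most $a$ nodes, which we may assume to be nonempty.
Root $T$ and close this set under lowest common ancestors.
The resulting set $U$ has at most $2a$ nodes, and at most two edges of $T$ leave each component of $T-U$.
Let $S=\bigcup_{x\in U}W_x$, and let $D$ be a component of $G-S$.
The subtree $T_D$ lies in one component $R$ of $T-U$.
There are at most two graphs $G_{xy}$ with $x\in U$ and $y\in V(R)$.
They are connected, avoid $D$, and together contain $S$.
Every component of $G-V(D)$ contains a neighbor of $D$, which is in $S$, so it contains one of these graphs.
\end{proof}

We can now build the partition.
The idea is that each additional part adjacent to all branch sets of an obstruction lowers its possible weight by one.
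The set $S_0$ below is needed only for Theorem~\ref{thm:rows}.

\begin{lemma}\label{lem:partition}
For all integers $k\ge0$ and $n\ge1$, there is an integer $c$ with the following property.
Let $\calD$ be a tree decomposition of a graph $G$, and let $S_0\subseteq V(G)$ be a possibly empty set such that
\begin{enumerate}
\item $G-S_0$ has no model of $\Gamma_{w,n}$ with $\|w\|=k+2$, and
\item $G-S_0$ has no model of $\Gamma_{w,n}$ with $\|w\|=k+1$ whose branch sets are all adjacent to $S_0$.
\end{enumerate}
Then $V(G)$ has a partition $\calP$ with $\tw(G/\calP)\le k$ in which every part either equals $S_0$ or lies in a union of at most $c$ bags of $\calD$.
\end{lemma}

\begin{proof}
Put $n_{k+2}=n$.
For $j=k+1,k,\dots,1$, let $L_j$ and $N_j$ be given by Lemma~\ref{lem:dominated} for $j$ and $n_{j+1}$, and put
\[
n_j=\max\{n_{j+1},\rho(j,N_j,2)\}.
\]
Let $a=2^{2k+1}\max_jL_j$ and $c=2a$.

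We create the parts one at a time, starting with $S_0$ if it is nonempty.
A \defin{region} is a component of the graph induced by the vertices not yet in a part.
For a set $\calB$ of parts, a model in a region is \defin{$\calB$-rich} if each of its branch sets is adjacent to each part in $\calB$.
This is richness for the family of connected subgraphs of the region that are adjacent to each part in $\calB$.
We maintain the following invariant for every region $C$ and every set $\calB$ of at most $k+1$ parts:
\begin{equation}\label{eq:invariant}
C\text{ has no $\calB$-rich model of }\Gamma_{w,n_j}\text{ with }\|w\|=j=k+2-|\calB|.
\end{equation}
It holds initially by (i) and (ii).

Let $C$ be a region and let $\calN(C)$ be the set of parts adjacent to $C$.
Since $C$ itself is an $\calN(C)$-rich model of the one-vertex graph $\Gamma_{1,n_1}$, the invariant gives
\begin{equation}\label{eq:neighbors}
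|\calN(C)|\le k.
\end{equation}
Restrict $\calD$ to $C$, and let $\calD'$ be the tree decomposition of $C$ given by Lemma~\ref{lem:natural}.
Consider $\calB\subseteq\calN(C)$ and a word $w$ of weight $j=k+1-|\calB|$; note that $j\ge1$.
By~\eqref{eq:invariant} and Lemma~\ref{lem:dominated}(i), there are no $L_j$ pairwise disjoint $\calB$-rich models of $\Gamma_{w,N_j}$ that are dominated in $C$.
By the Helly property, the union of fewer than $L_j$ bags of $\calD'$ meets all such models.
There are at most $2^k$ choices for $\calB$, and at most $2^{k+1}$ for $w$.
Thus, at most $a$ bags suffice for all choices together.
Let $S_C\subseteq V(C)$ be the set that Lemma~\ref{lem:natural} gives for these bags, and make it a new part.
It is nonempty and lies in a union of at most $c$ bags of $\calD$.

We check the invariant.
The only new case is a component $D$ of $C-S_C$ and a set $\calB\cup\{S_C\}$ with $\calB\subseteq\calN(C)$.
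Suppose that $D$ has a $(\calB\cup\{S_C\})$-rich model of $\Gamma_{w,n_j}$, where $\|w\|=j=k+1-|\calB|$.
Each branch set is adjacent to $S_C$, and hence to one of the at most two components of $C-V(D)$.
Color it with such a component.
Lemma~\ref{lem:ramsey} gives a $\calB$-rich model of $\Gamma_{w,N_j}$ that lies in $D$ and is dominated in $C$.
But $S_C$ meets every such model, a contradiction.

Continue until no region is left, and let $\calP$ be the resulting partition.
Form a tree with a root node and one node for each region that appeared.
The initial regions are the children of the root, and the components of $C-S_C$ are the children of $C$.
Give $C$ the bag $\calN(C)\cup\{S_C\}$.
Give the root the bag $\{S_0\}$, or the empty bag if $S_0=\emptyset$.
Every part in $\calN(C)$ belongs to the bag of the parent of $C$, so the nodes whose bags contain a given part form a subtree.
If two parts are adjacent and $S_C$ is the later one, then both are in the bag of $C$.
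Hence this is a tree decomposition of $G/\calP$, and by~\eqref{eq:neighbors} its bags have size at most $k+1$.
\end{proof}

In Theorem~\ref{thm:rows}, only words starting with $1$ are excluded.
So there may be many disjoint dominated models, but not many that form a star.
The next lemma hits all of them with a few bags and a few shortest paths.
The shortest paths play a role similar to that in~\cite[Lemma~2]{HM26}.

\begin{lemma}\label{lem:stars}
Let $G$ be a connected graph with a tree decomposition $(T,(W_x))$, and let $r\in V(G)$.
Let $\calF$ be a family of connected subgraphs of $G$, no $m$ of which form a star.
Then there is a set $Y\subseteq V(G)$ such that
\begin{enumerate}
\item $G[Y]$ is connected and $Y$ has at most $m$ vertices in each $r$-layer, and
\item the union of fewer than $16m^2$ bags meets every member of $\calF$ disjoint from $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
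Call $F\in\calF$ \defin{tame} if the union of some at most three bags meets every member of $\calF$ that intersects $F$.
Start with $Y=\{r\}$.
As long as some tame member is disjoint from $Y$ and from all previously chosen members, choose such a member $F$ at maximum distance from $r$.
Add to $Y$ all vertices but the last of a shortest path from $r$ to $F$.

The distances from $r$ to the chosen members do not increase, so $Y$ stays disjoint from all of them.
Hence they form a star with center $G[Y]$, and fewer than $m$ are chosen.
This gives (i).
Let $U$ be a set of at most $3m$ nodes whose bags witness that the chosen members are tame.
Since the process has stopped, every tame member meets $Y$ or a bag $W_x$ with $x\in U$.

Suppose that (ii) fails.
By the Helly property, there are $16m^2$ members $F$ disjoint from $Y$ whose subtrees $T_F$ are pairwise disjoint.
Root $T$, and call the node of $T_F$ closest to the root the \defin{top} of $F$.
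Among these members there are $F_1,\dots,F_{4m}$ whose tops $x_1,\dots,x_{4m}$ form an antichain or a chain in the ancestor order.
For an antichain, let $R_i$ be the subtree formed by $x_i$ and its descendants.
For a chain, listed away from the root, define $R_i$ in the same way but omit $x_{i+1}$ and its descendants when $i<4m$.
In both cases the subtrees $R_i$ are pairwise disjoint, $T_{F_i}\subseteq R_i$, and $R_i$ has at most two neighbors in the rest of $T$.
At least $m$ of them avoid $U$, say $R_1,\dots,R_m$ after renumbering.

Fix $i\le m$.
Take the union of all $F\in\calF$ with $T_F\subseteq R_i$, and let $Z_i$ be its component containing $F_i$.
Among the members forming $Z_i$, choose $F$ with the deepest top.
We claim that $F$ is tame.
Let $F'\in\calF$ intersect $F$.
If $T_{F'}\not\subseteq R_i$, then $T_{F'}$ contains one of the at most two neighbors of $R_i$.
Otherwise, $F'$ is one of the members forming $Z_i$, so its top is not deeper than that of $F$.
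As $T_{F'}$ meets $T_F$, it then contains the top of $F$.
This proves the claim.
Since $R_i$ avoids $U$, it follows that $F$ meets $Y$, and so does $Z_i$.

The graphs $Z_1,\dots,Z_m$ are pairwise disjoint, because vertices of $Z_i$ appear only in bags of $R_i$.
In each $Z_i$, take a shortest path from $Y$ to $F_i$ and remove its last vertex.
Together with $G[Y]$, these paths form a center for $F_1,\dots,F_m$, a contradiction.
\end{proof}

Dujmovi\'c, Morin, and Wood~\cite{DMW17} proved that graphs excluding an apex minor have bounded layered treewidth.
We need this for the $r$-layers specifically, so we adapt their argument.

\begin{lemma}\label{lem:layers}
For every apex graph $X$, there is an integer $\ell$ such that for every connected $X$-minor-free graph $G$ and every $r\in V(G)$, some tree decomposition of $G$ has at most $\ell$ vertices of each $r$-layer in each bag.
\end{lemma}

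\begin{proof}
We use two known results.
First, a connected graph of Euler genus $g$ with a given rooted spanning tree has a tree decomposition in which every bag is a union of at most $2g+3$ tree paths starting at the root~\cite{Eppstein00,DMW17}.
The construction works for any spanning tree.
Triangulate the embedding and take a spanning tree of the dual that crosses no tree edge.
Exactly $g$ edges are used by neither tree.
The bag of a face consists of the tree paths to its three corners and to the ends of these $g$ edges.
If a vertex is not in all bags, then walking around the subtree below it shows that the faces whose bags contain it are connected in the dual tree.

Second, we use the structure theorem of Dvo\v{r}\'ak and Thomas~\cite{DT14}, in the form used in~\cite{DJMMUW20}.
The \defin{torso} of a bag is the graph it induces, with its intersection with each neighboring bag made into a clique.
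There is a positive integer $s$, depending only on $X$, such that $G$ has a tree decomposition in which neighboring bags share at most $s$ vertices and every torso $J$ has the following form.
For some set $A$ of at most $s$ vertices and some $t\le s$, we have $J-A=J_0\cup J_1\cup\dots\cup J_t$, where
\begin{enumerate}
\item $J_0$ is embedded in a surface of Euler genus at most $s$, and there are disjoint closed discs $\Delta_1,\dots,\Delta_t$ such that $\Delta_i$ meets $J_0$ exactly in a set $\Omega_i$ of vertices on its boundary;
\item $J_1,\dots,J_t$ are pairwise disjoint, $V(J_i)\cap V(J_0)=\Omega_i$, and $J_i$ has a path decomposition $(B_v)_{v\in\Omega_i}$, ordered along the boundary of $\Delta_i$, with $v\in B_v$ and $|B_v|\le s$;
\item no vertex of $A$ has a neighbor in $V(J_0)\setminus\Omega$, where $\Omega=\Omega_1\cup\dots\cup\Omega_t$.
\end{enumerate}
Every clique lies in a bag of every tree decomposition, so tree decompositions of the torsos can be glued into one of $G$.
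It therefore suffices to treat one torso $J$.

Fix a breadth-first search tree of $G$ rooted at $r$.
For $v\in V(J)$, let $p(v)$ be its nearest proper ancestor in $V(J)$, if there is one.
The neighbors of any component of $G-V(J)$ form a clique of size at most $s$ in $J$.
Hence $vp(v)\in E(J)$, and the set $R$ of vertices for which $p$ is undefined has size at most $s$.

Extend $J_0$ to a graph $J^+$ as follows.
Inside each $\Delta_i$, add a path through $\Omega_i$ in the order from (ii), and a new vertex $z_i$ adjacent to all of $\Omega_i$.
Then add a vertex $z$ adjacent to $z_1,\dots,z_t$ and to all of $R\cap V(J_0)$.
The Euler genus of $J^+$ is at most $5s$.
Define a spanning tree of $J^+$ rooted at $z$.
The parent of each $z_i$ is $z$, and the parent of $v\in V(J_0)$ is $z_i$ if $v\in\Omega_i$, is $z$ if $v\in R\setminus\Omega$, and is $p(v)$ otherwise.
In the last case $vp(v)\in E(J_0)$, by (ii) and (iii).
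A tree path starting at $z$ has at most one vertex in each $r$-layer of $G$, and at most one vertex in $\Omega$.

Take a tree decomposition of $J^+$ whose bags are unions of at most $10s+3$ such paths.
For each $v\in\Omega$, add $B_v$ to every bag that originally contained $v$.
Add $A$ to all bags, and delete $z,z_1,\dots,z_t$.
For each vertex $u$ of $J_i$ with $i\ge1$, the vertices $v\in\Omega_i$ with $u\in B_v$ span a path in $J^+$.
So the result is a tree decomposition of $J$.
Each bag has at most $\ell=(10s+3)(s+1)+s$ vertices in each $r$-layer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blowup}]
Let $k=\alpha(\calC)$.
None of the finitely many words of weight $k+2$ occurs in $\calC$.
So there is $n$ such that no graph in $\calC$ has a model of $\Gamma_{w,n}$ with $\|w\|=k+2$.
Given $G\in\calC$, apply Lemma~\ref{lem:partition} with $S_0=\emptyset$ and a tree decomposition with bags of size at most $\tw(G)+1$.
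The parts have size at most $c(\tw(G)+1)$, and the quotient has treewidth at most $k$.
This gives the required product, and $\utw(\calC)\le k$.

Conversely, let $w$ be a word of weight $k+1$ that occurs in $\calC$, and let $f$ be any function.
The graph $\Gamma_{w,n}$ has treewidth $k$ for every $n$.
Suppose that it is contained in $H\boxtimes K_{f(k)}$, where $n\ge2f(k)$.
Partition its vertices by their first coordinates.
By Lemma~\ref{lem:lower}, $H$ has a clique of size $k+1$, and so $\tw(H)\ge k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
Let $k=\beta(\calC)$.
Choose $n$ such that no graph in $\calC$ has a model of $\Gamma_{1w,n}$ with $\|w\|=k+1$.
Let $L$ and $N$ be given by Lemma~\ref{lem:dominated} for $k+1$ and $n$, and put
\[
m=2^{k+1}L\qquad\text{and}\qquad n^*=\rho(k+1,N,3).
\]
Let $G\in\calC$.
By treating components separately, we may assume that $G$ is connected.
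Fix $r\in V(G)$, let $\ell$ and $\calD$ be given by Lemma~\ref{lem:layers}, and let $\calD'$ be obtained from $\calD$ by Lemma~\ref{lem:natural}.

Let $\calF$ consist of all models of graphs $\Gamma_{w,N}$ with $\|w\|=k+1$ that are dominated in $G$.
Among any $m$ members of $\calF$, some $L$ have the same word.
So no $m$ members form a star, by Lemma~\ref{lem:dominated}(ii) applied to the family of all one-vertex subgraphs.
Apply Lemma~\ref{lem:stars} to $\calF$ and $\calD'$ to get a set $Y$ and fewer than $16m^2$ bags.
Let $S$ be the set that Lemma~\ref{lem:natural} gives for these bags, and put $S_0=Y\cup S$.
Then $S_0$ meets every member of $\calF$ and has at most $m+32m^2\ell$ vertices in each $r$-layer.

We verify the hypotheses of Lemma~\ref{lem:partition} for $k$ and $n^*$.
Let $\|w\|=k+2$.
If $w=1w'$, then $\Gamma_{w,n^*}$ contains a copy of $\Gamma_{w',N}$ dominated by the root.
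If $w=2w'$, then it contains a copy of $\Gamma_{1w',N}$ rooted at one end of a spine edge and dominated by the other end.
Thus every model of $\Gamma_{w,n^*}$ contains a member of $\calF$, and so meets $S_0$.
This is hypothesis (i).

For (ii), let $D$ be a component of $G-S_0$, and let $D'$ be the component of $G-S$ containing it.
Every component of $G-V(D)$ meets $Y\cup S$, so it contains $G[Y]$ or one of the at most two components of $G-V(D')$.
Hence $G-V(D)$ has at most three components.
Suppose that $D$ has a model of $\Gamma_{w,n^*}$ with $\|w\|=k+1$ whose branch sets are all adjacent to $S_0$.
Color each branch set with an adjacent component of $G-V(D)$.
Lemma~\ref{lem:ramsey} then gives a member of $\calF$ inside $D$, a contradiction.

Lemma~\ref{lem:partition} now gives a partition $\calP$ with $\tw(G/\calP)\le k$ in which every part other than $S_0$ lies in a union of at most $c_0$ bags of $\calD$, where $c_0$ depends only on $\calC$.
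Therefore $G$ is contained in $(G/\calP)\boxtimes P\boxtimes K_c$ for a path $P$ and
\[
c=\max\{c_0\ell,\ m+32m^2\ell\}.
\]

Conversely, let $w$ be a word of weight $k+1$ that starts with $1$ and occurs in $\calC$.
Let $c$ be any positive integer, and suppose that $\Gamma_{w,6c}$ is contained in $H\boxtimes P\boxtimes K_c$.
The root is adjacent to all other vertices, so at most three vertices of $P$ are used as second coordinates.
Hence the partition by first coordinates has parts of size at most $3c$.
By Lemma~\ref{lem:lower}, $\tw(H)\ge k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:td}]
Write $1^h$ and $2^h$ for the constant words of length $h$, and let $n=|V(X)|$.
The graph $\Gamma_{1^h,n}$ is the closure of the complete $n$-ary tree with $h$ levels, so it contains each component of $X$.
By induction, it is contained in $\Gamma_{w,n}$ for every word $w$ of length at least $h$.
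If $X$ is connected, then every word occurring in $\calC$ therefore has length at most $h-1$, and $\alpha(\calC)\le2h-3$.
In general, a word $w$ of weight at least $2h$ either has length at least $h+1$ or equals $2^h$.
In both cases $\Gamma_{w,2n}$ contains $n$ disjoint copies of $\Gamma_{1^h,n}$, and hence contains $X$.
So $\alpha(\calC)\le2h-2$.
The upper bounds now follow from Theorem~\ref{thm:blowup}.

For tightness we use the example of~\cite{NSSW19}.
Let $X_h=\Gamma_{1^h,3}$, a connected graph of treedepth $h$.
We show by induction that $\Gamma_{2^{h-1},n}$ is $X_h$-minor-free for every $n$; this is trivial for $h=1$.
For $h\ge2$, a model of $X_h$ consists of three disjoint models of $X_{h-1}$ and a branch set adjacent to all three.
By induction, each of the three contains a spine vertex.
The middle one of these vertices separates the other two.
But the two outer models and the branch set of the root form a connected subgraph avoiding it, a contradiction.

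Thus $\alpha(\calC)=2h-3$ for $X=X_h$.
It also follows that every model of $X_h$ in $\Gamma_{w,n}$, where $w$ is $1$ followed by $h-1$ twos, uses the root.
Hence $\alpha(\calC)=2h-2$ when $X$ consists of two disjoint copies of $X_h$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clustered}]
The class $\calC$ has bounded treewidth~\cite{GM5}.
By Theorem~\ref{thm:blowup}, there is $c$ such that every $G\in\calC$ is contained in $H\boxtimes K_c$ with $\tw(H)\le\alpha(\calC)$.
A proper coloring of $H$ with $\alpha(\calC)+1$ colors gives a coloring of $G$ whose monochromatic components have size at most $c$.
Conversely, let $w$ be a word of weight $\alpha(\calC)+1$ that occurs in $\calC$.
For any $c$, consider a coloring of $\Gamma_{w,2c}$ with monochromatic components of size at most $c$.
By Lemma~\ref{lem:lower}, some clique of size $\|w\|$ has its vertices in distinct monochromatic components, and so they have distinct colors.
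\end{proof}

\section*{Statement of AI use}
The new arguments and the text of this paper were produced by Claude, an AI model made by Anthropic.
They have not been checked by a human referee.

\end{document}
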